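\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Exact Bounds and Sharp Thresholds\\ for a Multimarket Paradox with Nonlinear Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multimarket Cournot competition, an upward shift of prices can lower a firm's equilibrium profit. Harks and von Falkenhausen bounded the loss by $25\%$ when prices are affine and costs are convex in total output, and they asked what happens for nonlinear prices. We answer this question in terms of the curvature $\sigma=-Qp''(Q)/p'(Q)$ and the maximum number $n$ of firms per market. If $-1/(n-1)\le\sigma\le1$ and every firm's convex cost function makes the markets substitutes in supply, then every firm loses less than $25\%$. We determine the exact worst case for every $n$ and every curvature interval containing $0$. Neither condition can be relaxed: any one price function or cost function that violates its condition can be embedded in a game in which a positive shock takes away a firm's entire profit. Under the same two conditions we also determine the exact worst case for social welfare. This loss is always below $20\%$, and it can exceed the bound of $1/6$ known for affine prices.
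\end{abstract}

\section{Introduction}

Comparative statics asks how the equilibrium of a game responds when a parameter of the game changes. Most results give the direction of the response. The quantitative approach of Harks and von Falkenhausen~\cite{HvF} asks for its largest possible size over a class of games and a set of parameter changes. A bound of this kind can be used by anyone who knows that the game at hand belongs to the class. It therefore matters how large the class can be made, and which of its defining assumptions are responsible for the bound. We settle these questions for the setting in which the approach was introduced.

\paragraph{The Multimarket Paradox.}
Bulow, Geanakoplos and Klemperer~\cite{BGK} observed that a firm can be hurt by a price increase in its own monopoly market. The firm moves output to that market, its marginal cost rises, and its rivals in a second market expand at its expense. In their example the firm loses less than one percent of its profit. The main theorem of~\cite{HvF} states that with $n$ firms, affine prices and convex costs of total output, the largest possible relative loss is
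\begin{equation}\label{eq:old}
\frac{(n-1)^2}{4n^2}.
\end{equation}
The same paper shows that sufficiently curved concave prices admit losses arbitrarily close to $100\%$. How the bounds change for nonlinear prices is part of the first open question listed there.

\paragraph{Our Results.}
We measure the nonlinearity of a price function $p$ by its curvature $\sigma(Q)=-Qp''(Q)/p'(Q)$, which is positive for convex and negative for concave prices. Let $n\ge2$ bound the number of firms in any one market. We call the curvatures in
\[
\Big[-\frac1{n-1},\;1\Big]
\]
\emph{admissible}. Admissible price functions include all convex ones with log-concave demand, such as $s-\log(1+Q)$, and the functions $s-Q^k$ with $0<k\le n/(n-1)$. Costs may depend on the whole vector of a firm's sales, provided that the markets are \emph{substitutes} in supply. This allows for capacities, transport costs and several plants.

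Our main result, Theorem~\ref{thm:main}, gives the exact worst case profit loss when all curvatures lie in an admissible interval $[\alpha,\beta]\ni0$. The loss is
\[
\max\Big\{\frac{(n-1-\alpha)^2}{4(n-\alpha)^2},\ B_n(\beta)\Big\}\ <\ \frac14,
\]
where $B_n(\beta)$ is the maximum of an explicit function of one variable. The first term is the loss of a very small firm in a concave market, and the second is the loss of a dominant firm in a convex market. Both equal~\eqref{eq:old} for $\alpha=\beta=0$. The following table shows some rounded values.
\begin{center}
\begin{tabular}{lccc}
curvature & $n=2$ & $n=3$ & $n=5$\\\hline
$\sigma=0$ (from \cite{HvF}) & $6.25\%$ & $11.1\%$ & $16.0\%$\\
$-1/(n-1)\le\sigma\le0$ & $11.1\%$ & $12.8\%$ & $16.4\%$\\
$0\le\sigma\le1$ & $7.9\%$ & $12.9\%$ & $17.6\%$
\end{tabular}
\end{center}

Both hypotheses are necessary in a strong sense. Take any price function whose curvature is inadmissible at a single point, or any convex cost function without the substitutes property. We build a game around it in which a positive shock reduces a positive profit to zero (Propositions~\ref{prop:cost} and~\ref{prop:price}). The worst case loss thus jumps from below $25\%$ to $100\%$ at the boundary of our class. For example, if prices are affine or of the form $s-Q^2$, a firm loses at most $1/9$ of its profit when each market has at most two firms, and it can lose everything when a market has three.

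Finally, Theorem~\ref{thm:welfare} gives the exact worst case loss of social welfare for all admissible parameters. It is always below $1/5$. For affine prices it equals $\frac{n+1}{6(n+2)}$, which improves the bound $1/6$ of~\cite{HvF} for every $n$.

\section{Related Literature}

The closest work is~\cite{HvF}, and we know of no later improvement of its bounds. We take from it the worst case measures, the two-market shape of the extremal instances, and the plan of proving a monotonicity statement before reducing to one market. Its proofs use that the slope of a price function is the same in both equilibria and that each firm has a single marginal cost. Neither holds here.

The role of curvature in a single market is classical. A monopolist with constant marginal cost passes on more than a cost change exactly when $\sigma>1$; see Bulow and Pfleiderer~\cite{BP} and, for oligopoly, Seade~\cite{Seade}. Our counterexample for $\sigma>1$ is an application of this effect. Kimmel~\cite{Kimmel} and F\'evrier and Linnemer~\cite{FL} relate the effect of a cost shock on a firm to its market share and to curvature. Our lower threshold comes from a local calculation of the same type. Anderson and Renault~\cite{AR} and Tsitsiklis and Xu~\cite{TX} bound surplus and efficiency at one equilibrium in terms of the shape of demand. Comparison with demand functions of constant curvature, which we use repeatedly, is central to~\cite{AR}.

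Cournot competition on a bipartite graph of firms and markets is studied by Abolhassani et al.~\cite{ABHMS} and Bimpikis et al.~\cite{BEI}. Recently, Hajiaghayi and Mahdavi~\cite{HM} classified the complexity of computing equilibria for concave polynomial prices. They use a criterion, which they credit to Harks, by which the negative marginal revenue map of a concave market is monotone if $\sigma\ge-2(n+1)/(n-1)$. Our Lemma~\ref{lem:mono} is an easy calculation of this kind, in the tradition of Rosen~\cite{Rosen}. Our results show that a profit guarantee requires a much smaller curvature range than monotonicity does. Describing a market by the firms' marginal costs is also an established device; see~\cite{HM} and the references there.

The characterization of substitutes by a submodular value function is due to Ausubel and Milgrom~\cite{AM}. Galichon, Samuelson and Vernet~\cite{GSV} develop monotone comparative statics of equilibria under gross substitutes, and Lemma~\ref{lem:rise} is in the spirit of their results. Our necessity statements have the same form as the theorem of Fujishige et al.~\cite{FGHPZ} that matroids are exactly the structures immune to the Braess paradox.

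\section{The Multimarket Model}\label{sec:model}

\paragraph{Class of games.}
There are finite sets $N$ of firms and $M$ of markets. Firm $i$ has access to the markets in $M_i\subseteq M$ and chooses a vector $q_i=(q_{i,m})_{m\in M_i}\ge0$. The total quantity in market $m$ is $Q_m$. For profiles $x$ and $y$ we write $X_m$ and $Y_m$. The profit of firm $i$ is
\[
u_i(q)=\sum_{m\in M_i}p_m(Q_m)q_{i,m}-c_i(q_i).
\]
The next two assumptions hold throughout.

\begin{assumption}\label{ass:price}
Each price function $p_m:[0,\infty)\to\R$ is continuous. On $(0,\infty)$ it is twice continuously differentiable, with $r_m:=-p_m'>0$ and curvature $\sigma_m(Q):=-Qp_m''(Q)/p_m'(Q)<2$.
\end{assumption}

\begin{assumption}\label{ass:cost}
Each cost function $c_i:\R_{\ge0}^{M_i}\to[0,\infty]$ is convex, lower semicontinuous and nondecreasing, with $c_i(0)=0$.
\end{assumption}

The condition $\sigma_m<2$ makes a firm's revenue strictly concave in its own quantities. Infinite costs model capacities. The profit of a price taker who faces the price vector $\lambda\in\R^{M_i}$ is
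\[
c_i^*(\lambda):=\sup_{q_i\ge0}\,\big(\lambda\cdot q_i-c_i(q_i)\big)\in[0,\infty].
\]
We write $\vee$ and $\wedge$ for the componentwise maximum and minimum, $a_+=a\vee0$, and $|\cdot|$ for the Euclidean norm. The all-ones vector is $\one$ and the $i$th unit vector is $\one_i$.

\begin{definition}
A cost function $c$ has the \emph{substitutes property} if $c^*$ is submodular, that is, $c^*(\lambda\vee\lambda')+c^*(\lambda\wedge\lambda')\le c^*(\lambda)+c^*(\lambda')$ for all $\lambda,\lambda'$.
\end{definition}

For differentiable $c^*$ this says that a price taker never sells more in one market because the price in another has risen. Every cost $C(\sum_mq_m)$ of total output has the property, since $c^*$ is then a nondecreasing function of $\max_m\lambda_m$. With finite convex production and transport costs $C(\sum_mq_m)+\sum_md_m(q_m)$ we get $c^*(\lambda)=\inf_\theta\{C^*(\theta)+\sum_md_m^*(\lambda_m-\theta)\}$. This is a partial minimum of a submodular function and hence submodular. Operating several plants adds their functions $c^*$ and preserves the property.

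For $n\ge2$ and $\alpha\le0\le\beta<2$, let $\G(n,\alpha,\beta)$ be the class of games in which at most $n$ firms have access to each market, all curvatures lie in $[\alpha,\beta]$, and all costs have the substitutes property. The triple $(n,\alpha,\beta)$ is \emph{admissible} if $\alpha\ge-1/(n-1)$ and $\beta\le1$. The $n$-firm games of~\cite{HvF} belong to $\G(n,0,0)$.

\paragraph{Equilibria.}
The marginal revenue of firm $i$ in market $m$ is
\[
\pi_{i,m}(q)=p_m(Q_m)-r_m(Q_m)q_{i,m},
\]
where the product is read as $0$ if $Q_m=0$. Revenue is concave and cost is convex, so a profile $x$ is a Cournot equilibrium if and only if $\lambda_i:=(\pi_{i,m}(x))_{m\in M_i}$ is a subgradient of $c_i$ at $x_i$ for every $i$. Equivalently,
\begin{equation}\label{eq:foc}
c_i^*(\lambda_i)=\lambda_i\cdot x_i-c_i(x_i)\qquad\text{for all }i\in N.
\end{equation}
Call a game \emph{bounded} if all prices tend to $-\infty$ or all firms have finite capacity. In a bounded game all best responses lie in a fixed box, because they earn nonnegative profit. They are unique by strict concavity, and they have a closed graph because costs are lower semicontinuous. Hence they are continuous, and Brouwer's theorem gives an equilibrium.

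\paragraph{Parameter changes.}
A positive price shock is a vector $\delta\in\R^M_{\ge0}$. It turns $G$ into the game $G(\delta)$ with prices $p_m^\delta=p_m+\delta_m$. A superscript $\delta$ always refers to this game. We write $x$ for an equilibrium of $G$ and $y$ for an equilibrium of $G(\delta)$. Exchanging the two games turns our bounds into bounds on the gain from a negative shock.

\paragraph{Objective functions.}
Besides individual profit we consider total profit $U=\sum_iu_i$ and social welfare $S(q)=\sum_m\int_0^{Q_m}p_m(s)\,ds-\sum_ic_i(q_i)$. Let $\gamma^u(n,\alpha,\beta)$, $\gamma^U(n,\alpha,\beta)$ and $\gamma^S(n,\alpha,\beta)$ be the infima of
\[
\frac{u_i^\delta(y)}{u_i(x)},\qquad \frac{U^\delta(y)}{U(x)},\qquad \frac{S^\delta(y)}{S(x)}
\]
over all games in $\G(n,\alpha,\beta)$, positive shocks, equilibria and firms for which the denominator is positive. No result depends on a choice among equilibria. They are unique in the admissible case, and our counterexamples work for all of them.

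\paragraph{Example instance.}
The following first-order calculation explains the lower threshold. Firm $b$ is the only active seller in a market with slope $-r$ and curvature $\sigma$, and $n-1$ rivals have unit cost equal to the current price. Hold the quantity of $b$ fixed. A shock of size about $nr\xi$ induces each rival to sell a small amount $\xi$, and the marginal revenue of $b$ changes by about
\[
r\xi\,\big(1+(n-1)\sigma\big).
\]
If $\sigma<-1/(n-1)$, the shock makes the market less attractive to $b$ at the margin. Firm $b$ then moves output to a second market, and the falling price there drives out a small competitor. Proposition~\ref{prop:price} makes this precise.

\section{Worst Case Profit Loss of a Firm}\label{sec:profit}

For $\sigma\le1$ and $\zeta\ge0$ with $(1-\sigma)\zeta<1$, put
\[
E_\sigma(\zeta):=\exp\Big(-\int_0^\zeta\frac{\sigma\,ds}{1-(1-\sigma)s}\Big)=
\begin{cases}(1-(1-\sigma)\zeta)^{\sigma/(1-\sigma)}&\text{if }\sigma<1,\\ e^{-\zeta}&\text{if }\sigma=1.\end{cases}
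\]
For admissible $(n,\alpha,\beta)$ define
\begin{gather*}
\psi(\zeta):=1-(n+1-\beta)\zeta-\big(1-(n-\beta)\zeta\big)^2E_\beta(\zeta),\\
A_n(\alpha):=\frac{(n-1-\alpha)^2}{4(n-\alpha)^2},\qquad
B_n(\beta):=\max_{0\le\zeta\le1/(n-\beta)}\psi(\zeta),\qquad
L:=\max\{A_n(\alpha),B_n(\beta)\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\alpha\le0\le\beta<2$. If $\alpha\ge-1/(n-1)$ and $\beta\le1$, then
\[
\gamma^u(n,\alpha,\beta)=1-\max\{A_n(\alpha),B_n(\beta)\}\ \ge\ \frac34+\frac1{4n}.
\]
Otherwise $\gamma^u(n,\alpha,\beta)=0$.
\end{theorem}

We first study one market with constant unit costs. We then show that a positive shock weakly raises the marginal revenue of every firm in every market. This reduces the theorem to a question about one market in which the unit cost of one firm rises, and Lemma~\ref{lem:key} answers that question.

Through Lemma~\ref{lem:key}, the parameters are admissible. We may assume that exactly $n$ firms have access to each market, since we can add firms of capacity zero.

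Fix a market and drop its index, so that $\pi$ maps $\R^n_{\ge0}$ to $\R^n$. Let $h(Q):=Qr(Q)$ and $h(0):=0$. For $Q>0$,
\begin{equation}\label{eq:elast}
\frac{Qr'(Q)}{r(Q)}=-\sigma(Q),\qquad \frac{Qh'(Q)}{h(Q)}=1-\sigma(Q)\in\Big[0,\frac n{n-1}\Big].
\end{equation}
Thus $h$ is nondecreasing. It is continuous at $0$ because $\int_0^1h(s)s^{-1}ds=p(0)-p(1)$ is finite, and so $\pi$ is continuous. Also $r(Q)\ge h(1)/Q$ for $Q\ge1$. Hence $p(Q)\to-\infty$, and the game is bounded.

Given unit costs $\nu\in\R^n$, consider the equation
\begin{equation}\label{eq:clear}
\sum_{j=1}^n\big(p(Q)-\nu_j\big)_+=h(Q).
\end{equation}
The left side is continuous, strictly decreasing while it is positive, and eventually zero. The right side is continuous, nondecreasing, and zero only at $0$. So there is a unique solution $Q(\nu)\ge0$, and it is nonincreasing in $\nu$. Define the markup, quantity and profit of firm $j$ by
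\[
\mu_j(\nu):=\big(p(Q(\nu))-\nu_j\big)_+,\qquad q_j(\nu):=\frac{\mu_j(\nu)}{r(Q(\nu))},\qquad \varphi_j(\nu):=\mu_j(\nu)q_j(\nu),
\]
with $q(\nu)=0$ if $Q(\nu)=0$. The quantities sum to $Q(\nu)$, and the definitions give
\begin{gather}
\pi_j(q(\nu))\le\nu_j,\quad\text{with equality if }q_j(\nu)>0,\label{eq:compl}\\
q(\pi(x))=x\quad\text{and}\quad\varphi_j(\pi(x))=r(X)x_j^2\qquad\text{for all }x\in\R^n_{\ge0}.\label{eq:inverse}
\end{gather}

\begin{lemma}[Monotonicity and uniqueness]\label{lem:mono}
If $q(\nu)\ne q(\nu')$, then $(\nu-\nu')\cdot(q(\nu')-q(\nu))>0$. Moreover, every game in $\G(n,\alpha,\beta)$ has a unique equilibrium.
\end{lemma}
\begin{proof}
Let $x\ne x'$ be in $\R^n_{\ge0}$ and put $d=x'-x$. At an interior point $x+\theta d$ of the segment the total quantity is positive. Let $a$ be the vector of market shares there. Then
\[
\frac{\mathrm d}{\mathrm d\theta}\;d\cdot\pi(x+\theta d)=-r\,\big(|d|^2+(\one\cdot d)^2-\sigma\,(a\cdot d)(\one\cdot d)\big)<0,
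\]
because $|\sigma|\le1$ and $|a\cdot d|\le|d|$. Hence
\begin{equation}\label{eq:strict}
(\pi(x)-\pi(x'))\cdot(x'-x)>0.
\end{equation}
For $x=q(\nu)$ and $x'=q(\nu')$, \eqref{eq:compl} gives $(\nu-\pi(x))\cdot d\ge0$ and $(\pi(x')-\nu')\cdot d\ge0$. Adding these to~\eqref{eq:strict} proves the first claim.

The game is bounded, so it has an equilibrium. If there were two, the sum of the left side of~\eqref{eq:strict} over all markets would be positive. But equilibrium marginal revenues are subgradients of the convex costs, so this sum is at most $0$.
\end{proof}

Next we show that a firm gains from higher costs of its rivals and from a price shock. Both ends of the admissible interval enter here.

\begin{lemma}\label{lem:gain}
Let $\nu\le\nu'$ with $\nu_i=\nu_i'$, and let $\delta\ge0$ be a number. Then $q_i(\nu'-\delta\one)\ge q_i(\nu)$ and $\varphi_i(\nu'-\delta\one)\ge\varphi_i(\nu)$.
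\end{lemma}
\begin{proof}
It suffices to treat the cases $\delta=0$ and $\nu'=\nu$ separately, and to show in each that neither $\mu_i$ nor $q_i$ decreases. We may assume $\mu_i(\nu)>0$. Write $Q=Q(\nu)>0$ and $Q'=Q(\nu'-\delta\one)$.

Let $\delta=0$. Then $Q'\le Q$, so $\mu_i(\nu')\ge\mu_i(\nu)>0$ and $Q'>0$. For $s\in[Q',Q]$ we have $0<p(s)-\nu_i\le\mu_i(\nu')\le h(Q')\le h(s)$. Since $\sigma\le1$,
\[
\frac{\mathrm d}{\mathrm ds}\,\frac{p(s)-\nu_i}{r(s)}=-1+\sigma(s)\,\frac{p(s)-\nu_i}{h(s)}\le0.
\]
Therefore $q_i(\nu')\ge q_i(\nu)$.

Let $\nu'=\nu$. Then $Q'\ge Q$, so $\eta:=h(Q')/h(Q)\ge1$. Let $z=p(Q')+\delta-p(Q)$. By~\eqref{eq:clear},
\[
h(Q')=\sum_j(p(Q)+z-\nu_j)_+\ \ge\ \sum_j(p(Q)-\nu_j)_+=h(Q)>0.
\]
This forces $z\ge0$ and $h(Q')-h(Q)\le nz$. Using $\mu_i(\nu)\le h(Q)$ and Bernoulli's inequality, we get
\[
\frac{\mu_i(\nu-\delta\one)}{\mu_i(\nu)}=1+\frac z{\mu_i(\nu)}\ge1+\frac{\eta-1}n\ge\eta^{1/n}.
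\]
By~\eqref{eq:elast}, $Q'/Q\ge\eta^{(n-1)/n}$, and so $r(Q')/r(Q)=\eta Q/Q'\le\eta^{1/n}$. Hence $q_i=\mu_i/r$ does not decrease.
\end{proof}

We return to the whole game. Let
\[
\lambda_{i,m}:=\pi_{i,m}(x),\qquad\lambda'_{i,m}:=\pi_{i,m}(y)+\delta_m
\]
be the equilibrium marginal revenues before and after the shock. A subscript $i$ collects the entries of firm $i$, and a superscript $m$ collects those of market $m$. We write $q^m(\cdot)$ and $\varphi^m(\cdot)$ for the maps of market $m$. By~\eqref{eq:inverse}, $x^m=q^m(\lambda^m)$ and $y^m=q^m(\lambda'^m-\delta_m\one)$.

\begin{lemma}\label{lem:rise}
For every firm $i$ and every $m\in M_i$ we have $\lambda'_{i,m}\ge\lambda_{i,m}$.
\end{lemma}
\begin{proof}
Put $e=(\lambda-\lambda')_+$, so that $\lambda\vee\lambda'=\lambda'+e$ and $\lambda\wedge\lambda'=\lambda-e$. For each firm, \eqref{eq:foc} gives
\[
c_i^*(\lambda_i\vee\lambda_i')\ge c_i^*(\lambda_i')+e_i\cdot y_i,\qquad c_i^*(\lambda_i\wedge\lambda_i')\ge c_i^*(\lambda_i)-e_i\cdot x_i,
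\]
with finite right sides. Adding these inequalities and using the substitutes property yields
\begin{equation}\label{eq:firmside}
e_i\cdot(y_i-x_i)\le0.
\end{equation}
For each market put $\nu^m=\lambda^m\wedge\lambda'^m$. If $e_{i,m}>0$, then $\nu^m_i=\lambda'_{i,m}$, and Lemma~\ref{lem:gain} gives $y_{i,m}\ge q^m_i(\nu^m)$. With Lemma~\ref{lem:mono},
\begin{equation}\label{eq:marketside}
e^m\cdot(y^m-x^m)\ge(\lambda^m-\nu^m)\cdot\big(q^m(\nu^m)-q^m(\lambda^m)\big)\ge0.
\end{equation}
The left sides of~\eqref{eq:firmside} and of~\eqref{eq:marketside} have the same sum. So equality holds throughout~\eqref{eq:marketside}, and Lemma~\ref{lem:mono} gives $q^m(\nu^m)=x^m$. Now~\eqref{eq:compl} implies $\lambda^m\le\nu^m\le\lambda'^m$.
\end{proof}

The next lemma contains the quantitative part of the theorem. It again concerns a single market.

\begin{lemma}\label{lem:key}
Let $x\in\R^n_{\ge0}$, $\nu=\pi(x)$ and $t\ge0$. Then for every $i$,
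\[
\varphi_i(\nu+t\one_i)+tx_i\ge(1-L)\,\varphi_i(\nu).
\]
\end{lemma}
\begin{proof}
We may assume $x_i>0$. Curvature does not depend on the units of quantity and price, so we normalize $x_i=1$ and $r(X)=1$. Then $\mu_i(\nu)=\varphi_i(\nu)=1$ and $h(X)=X\ge1$. Put
\[
Y=Q(\nu+t\one_i)\le X,\qquad z=p(Y)-p(X)\ge0,\qquad\mu=1+z-t.
\]
If $\mu\le0$, then $t\ge1$ and we are done. Otherwise $\mu$ is the new markup of firm $i$, we have $Y>0$, and we must show that
\[
R:=\frac{\mu^2}{r(Y)}+t\ \ge\ 1-L.
\]
Since $\nu_j\le p(X)$ for all $j$, the markup of every rival rises by exactly $z$. So~\eqref{eq:clear} gives
\begin{equation}\label{eq:w}
w:=h(X)-h(Y)=1-\mu-(n-1)z<1.
\end{equation}
For $s\in[0,z]$ let $Q_s$ be the quantity with price $p(X)+s$, and let $H(s)=h(Q_s)$. Then $H'(s)=-(1-\sigma(Q_s))$ and $\frac{\mathrm d}{\mathrm ds}\log Q_s=-1/H(s)$. As $r(Q)=h(Q)/Q$, it follows that
\begin{equation}\label{eq:logr}
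(1-\beta)z\le w\le(1-\alpha)z,\qquad \log r(Y)=\log\frac{H(z)}{H(0)}+\int_0^z\frac{ds}{H(s)}.
\end{equation}

\emph{Case 1: $r(Y)\le1$.} Put $d=1-\mu$. By~\eqref{eq:w} and~\eqref{eq:logr}, $d\le(n-\alpha)z$. Since $t=d+z$,
\[
R\ge(1-d)^2+d+\frac d{n-\alpha}=1-\frac{n-1-\alpha}{n-\alpha}\,d+d^2\ge1-A_n(\alpha).
\]

\emph{Case 2: $r(Y)>1$.} We first show that the worst case has $X=1$, and then rescale to constant curvature $\beta$. Put
\[
v=w-(1-\beta)z\ge0,\qquad K=X-v,\qquad k=1-v.
\]
Then $K\ge k$, and $k-(1-\beta)z=1-w>0$. In particular $0<k\le1$. From $H'\le-(1-\beta)$ we obtain
\[
H(s)\ge H(z)+(1-\beta)(z-s)=K-(1-\beta)s.
\]
Also $H(0)=K+v$ and $H(z)=K-(1-\beta)z$. Substituting in~\eqref{eq:logr} gives $\log r(Y)\le F(K)$, where
\[
F(\kappa):=\int_0^z\frac{\beta\,ds}{\kappa-(1-\beta)s}-\int_0^v\frac{ds}{\kappa+s}\qquad(\kappa\ge k).
\]
The function $\kappa F(\kappa)$ is nonincreasing, since $\kappa/(\kappa-(1-\beta)s)$ is nonincreasing and $\kappa/(\kappa+s)$ is nondecreasing in $\kappa$. In the present case $F(K)>0$. Therefore $F(k)\ge(K/k)F(K)\ge F(K)$. With $\zeta=z/k$ and $k+v=1$, this yields
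\[
\frac1{r(Y)}\ge e^{-F(k)}=\frac{E_\beta(\zeta)}k.
\]
By~\eqref{eq:w}, $\mu=k(1-(n-\beta)\zeta)$. Hence $\zeta<1/(n-\beta)$ and $t=1-k+k(n+1-\beta)\zeta$. We conclude that
\[
R\ge k\big(1-(n-\beta)\zeta\big)^2E_\beta(\zeta)+1-k+k(n+1-\beta)\zeta=1-k\psi(\zeta)\ge1-B_n(\beta).
\]
The last step uses $0<k\le1$ and $B_n(\beta)\ge\psi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the parameters be admissible. By~\eqref{eq:foc} and~\eqref{eq:inverse},
\begin{equation}\label{eq:before}
u_i(x)=\sum_{m\in M_i}r_m(X_m)x_{i,m}^2+c_i^*(\lambda_i),
\end{equation}
and the corresponding identity holds after the shock. Put $t_{i,m}=\lambda'_{i,m}-\lambda_{i,m}$, which is nonnegative by Lemma~\ref{lem:rise}. Since $c_i^*(\lambda'_i)\ge c_i^*(\lambda_i)+t_i\cdot x_i$,
\begin{equation}\label{eq:after}
u_i^\delta(y)\ge\sum_{m\in M_i}\big(r_m(Y_m)y_{i,m}^2+t_{i,m}x_{i,m}\big)+c_i^*(\lambda_i).
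\end{equation}
By Lemma~\ref{lem:gain}, $r_m(Y_m)y_{i,m}^2=\varphi_i^m(\lambda'^m-\delta_m\one)\ge\varphi_i^m(\lambda^m+t_{i,m}\one_i)$. Lemma~\ref{lem:key} therefore gives
\begin{equation}\label{eq:permarket}
r_m(Y_m)y_{i,m}^2+t_{i,m}x_{i,m}\ge(1-L)\,r_m(X_m)x_{i,m}^2.
\end{equation}
As $c_i^*\ge0$, we obtain $u_i^\delta(y)\ge(1-L)u_i(x)$.

We next check that
\begin{equation}\label{eq:Lbound}
L\le\frac{n-1}{4n}.
\end{equation}
Since $\alpha\ge-1$ and $n\ge2$, we have $A_n(\alpha)\le\frac{n^2}{4(n+1)^2}\le\frac{n-1}{4n}$. To bound $\psi(\zeta)$, write $t=(n+1-\beta)\zeta$ and $\mu=1-(n-\beta)\zeta=1-t+\zeta$. If $t\ge1$, then $\psi(\zeta)\le0$. Let $t<1$. For $s\le\zeta$ we have $1-(1-\beta)s\ge\mu>0$, so $E_\beta(\zeta)\ge1-\beta\zeta/\mu$. Thus
\[
\mu^2E_\beta(\zeta)\ge(1-t+\zeta)\big(1-t+(1-\beta)\zeta\big)\ge(1-t)^2+(2-\beta)\zeta(1-t).
\]
Because $(2-\beta)\zeta\ge t/n$, we get $\psi(\zeta)\le(1-\frac1n)\,t(1-t)$, and~\eqref{eq:Lbound} follows.

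Proposition~\ref{prop:tight} below shows that $1-L$ cannot be improved. If the parameters are not admissible, choose a continuous curvature function with values in $[\alpha,\beta]$ that vanishes near $0$ and is inadmissible at some point. Integrating~\eqref{eq:elast} gives a price function with this curvature, and Proposition~\ref{prop:price} yields $\gamma^u(n,\alpha,\beta)=0$.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

The matching instances use only the cost functions allowed in~\cite{HvF}. The larger class of substitutes costs therefore has the same worst case.

\begin{proposition}\label{prop:tight}
Let $(n,\alpha,\beta)$ be admissible. There are games in $\G(n,\alpha,\beta)$ with $n$ firms, two markets and differentiable costs of total output, and shocks to a monopoly market, for which the monopolist's profit ratio is arbitrarily close to $1-L$.
\end{proposition}
\begin{proof}
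We begin with a construction that is used again in Section~\ref{sec:aggregate}. Take a price function $p$ with curvature in $[\alpha,\beta]$, positive unit costs $\nu$, a firm $a$ and a number $t\ge0$. Let $x=q(\nu)$ and $y=q(\nu+t\one_a)$. By Lemma~\ref{lem:mono}, $y_a\le x_a$.

Market $2$ has price function $p$ and is open to all $n$ firms. Market $1$ has price function $\nu_a-\eps Q$ and is open only to $a$. Each firm $j\ne a$ has unit cost $\nu_j$. For total output $T$, firm $a$ pays $\nu_aT+(T-x_a)_+^2/(2\eps)$. By~\eqref{eq:compl}, the equilibrium is $x$ in market $2$, with no sales in market $1$. Firm $a$ earns $\varphi_a(\nu)$.

Put $d=x_a-y_a+\eps t$ and apply the shock $\delta_1=t+2\eps d$, $\delta_2=0$. If $a$ sells $d$ in market $1$ and $y_a$ in market $2$, its marginal cost and its marginal revenue in market $1$ both equal $\nu_a+t$. So the new equilibrium consists of $d$ and $y$. Firm $a$ now earns
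\begin{equation}\label{eq:gadget}
\varphi_a(\nu+t\one_a)+tx_a+\eps(d^2+t^2/2),
\end{equation}
and the last term vanishes as $\eps\to0$.

Now fix $\sigma\in[\alpha,\beta]$ with $\sigma<1$, a number $X\ge1$, and $\zeta\in[0,1/(n-\sigma))$. Let
\[
p(Q)=C-\frac{X^\sigma Q^{1-\sigma}}{1-\sigma}.
\]
This function has constant curvature $\sigma$, with $r(Q)=(X/Q)^\sigma$ and $h=(1-\sigma)(C-p)$. Let $x_a=1$ and $x_j=(X-1)/(n-1)$ for $j\ne a$. Put $\nu=\pi(x)$, which is positive for large $C$, and $t=(n+1-\sigma)\zeta$. Then $\varphi_a(\nu)=1$.

Let $Y$ satisfy $p(Y)=p(X)+\zeta$. At this price the markups over $\nu+t\one_a$ are nonnegative and sum to $X+n\zeta-t=X-(1-\sigma)\zeta=h(Y)$. Hence $Y=Q(\nu+t\one_a)$. Moreover $1/r(Y)=E_\sigma(\zeta/X)$. By~\eqref{eq:gadget}, the profit ratio of $a$ tends to
\[
\big(1-(n-\sigma)\zeta\big)^2E_\sigma(\zeta/X)+(n+1-\sigma)\zeta
\]
as $\eps\to0$. Taking $X=1$ and $\sigma=\beta$, or $\sigma\uparrow1$ if $\beta=1$, gives $1-\psi(\zeta)$. Its infimum over $\zeta$ is $1-B_n(\beta)$. Taking $\sigma=\alpha$, $\zeta=\frac{n-1-\alpha}{2(n-\alpha)^2}$ and $X\to\infty$ gives $1-A_n(\alpha)$.
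\end{proof}

\subsection{Costs without the Substitutes Property}

We say that a shock \emph{eliminates} a firm if equilibria exist before and after it, and the firm's profit is positive in every equilibrium before and zero in every equilibrium after. To eliminate a firm it is enough to make one price fall.

\begin{lemma}\label{lem:entrant}
Let $G$ be bounded, and let $G$ and $G(\delta)$ have unique equilibria $x$ and $y$. Suppose that $0\le p_m^\delta(Y_m)<p_m(X_m)$ for some market $m$. Then one can add a firm with access only to $m$, constant unit cost and finite capacity, which $\delta$ eliminates.
\end{lemma}
\begin{proof}
Give the new firm capacity $\eps$ and a unit cost $\kappa$ strictly between the two prices. The extended games are bounded, uniformly for $\eps\le1$, so they have equilibria. Best responses are continuous. Hence, as $\eps\to0$, every accumulation point of these equilibria restricts to an equilibrium of the game without the new firm.

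For small $\eps$, the price in $m$ therefore exceeds $\kappa$ in every equilibrium before the shock. Selling nothing is then not optimal for the new firm, and its profit is positive. After the shock the price is below $\kappa$ in every equilibrium, and its profit is zero.
\end{proof}

\begin{proposition}\label{prop:cost}
Let $c$ satisfy Assumption~\ref{ass:cost} but not the substitutes property. There is a two-firm game with affine prices in which one firm has cost $c$ and a positive shock eliminates the other. The second firm has constant unit cost and finite capacity.
\end{proposition}
\begin{proof}
Consider a monopolist with cost $c$ and prices $s_m-\rho Q$, where $\rho>0$. Its optimal profit is
\[
\Phi_\rho(s)=\max_{q\ge0}\big(s\cdot q-\rho|q|^2-c(q)\big).
\]
By strong concavity the maximizer $\hat q(s)$ is unique and continuous, and it is the gradient of $\Phi_\rho$. As $\rho\downarrow0$, $\Phi_\rho$ increases pointwise to $c^*$. So $\Phi_\rho$ is not submodular for some $\rho$. For this $\rho$ there are $s$, markets $\ell\ne m$ and $\delta_\ell>0$ with
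\[
\hat q_m(s+\delta_\ell\one_\ell)>\hat q_m(s).
\]
Since $c$ is nondecreasing, $\hat q(s)=\hat q(s_+)$ for all $s$. We may thus assume $s\ge0$, after changing $\delta_\ell$ if necessary, and then by continuity that all $s_k>0$. The shock to market $\ell$ strictly lowers the price in market $m$. The new price is nonnegative, as the monopolist would otherwise withdraw from $m$. Lemma~\ref{lem:entrant} applies.
\end{proof}

\subsection{Price Functions of Inadmissible Curvature}

A class of price functions that is closed under positive shocks contains $p+C$ for every member $p$ and every $C\ge0$. We may therefore add a constant to the given function.

\begin{proposition}\label{prop:price}
Let $n\ge2$, and let $p$ satisfy Assumption~\ref{ass:price} with $\sigma(Q_0)\notin[-1/(n-1),1]$ for some $Q_0>0$. There is a game with at most $n$ firms per market in which a positive shock eliminates a firm. One market has price function $p+C$ for some $C\ge0$, and there is at most one other market, which is affine. Every firm has constant unit cost and a finite capacity for its total output.
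\end{proposition}
\begin{proof}
Write $\sigma=\sigma(Q_0)$ and $r_0=r(Q_0)$. Let $\pi(q,W)=p(q+W)-r(q+W)q$ be the marginal revenue from selling $q$ when the rivals sell $W$. It is strictly decreasing in $q$. After adding a constant to $p$, we may assume $\pi_0:=\pi(Q_0,0)>0$.

\emph{Case 1: $\sigma>1$.} A monopolist with unit cost $\pi_0$ and capacity $Q_0+1$ sells $Q_0$. After a small shock $\delta$ it sells the quantity $q$ with $\pi(q,0)+\delta=\pi_0$. At $\delta=0$ this quantity has derivative $1/(r_0(2-\sigma))$, so the price has derivative $1-1/(2-\sigma)<0$. A small shock lowers the price and leaves it positive. Apply Lemma~\ref{lem:entrant}.

\emph{Case 2: $\sigma<-1/(n-1)$.} Choose $\theta$ with $n<\theta<(n-1)(1-\sigma)$. For small $\xi>0$ put $\bar W=(n-1)\xi$ and $\delta=\theta r_0\xi$. Uniformly for $W\in[0,\bar W]$ and $e\in[0,\xi]$,
\begin{align*}
p(Q_0+W)+\delta-r(Q_0+W)e&\ge p(Q_0)+(\theta-n)r_0\xi-o(\xi),\\
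\pi(Q_0,\bar W)+\delta&=\pi_0-\big((n-1)(1-\sigma)-\theta\big)r_0\xi+o(\xi).
\end{align*}
Fix a small $\xi$. Then
\begin{equation}\label{eq:drop}
\pi(Q_0,\bar W)+\delta<\pi_0.
\end{equation}
By continuity, there are also $\kappa>p(Q_0)$ and $0<\eta<\min\{1,Q_0\}$ such that
\begin{equation}\label{eq:fringe}
p(q)<\kappa<p(q+W)+\delta-r(q+W)e\qquad\text{and}\qquad\pi(q,W)>0
\end{equation}
whenever $|q-Q_0|\le\eta$, $W\in[0,\bar W]$ and $e\in[0,\xi]$.

Market $1$ has price function $p$ and receives the shock $\delta$. It is open to a firm $b$ with zero cost and capacity $Q_0+1$, and to $n-1$ rivals with unit cost $\kappa$ and capacity $\xi$. Market $2$ has price function $\pi_0+2\rho-\rho Q$ and is open only to $b$. Suppose that $b$ sells $q$ in market $1$ and $Q_0+1-q$ in market $2$. Its two marginal revenues agree exactly when
\begin{equation}\label{eq:balance}
\pi(q,W)+\delta'=\pi_0+2\rho(q-Q_0),
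\end{equation}
where $\delta'=0$ before and $\delta'=\delta$ after the shock. Choose $\rho$ so large that~\eqref{eq:balance} has a solution with $|q-Q_0|<\eta$ for both values of $\delta'$ and all $W\in[0,\bar W]$. The common marginal revenue is positive by~\eqref{eq:fringe}. So this solution describes the unique best response of $b$.

By~\eqref{eq:fringe}, in every equilibrium the rivals sell nothing before the shock and sell their whole capacity after it. Both equilibria are therefore unique. Before the shock $q=Q_0$. After it $q<Q_0$, by~\eqref{eq:drop} and~\eqref{eq:balance}. The price in market $2$ falls, and it stays positive because marginal revenue does. Apply Lemma~\ref{lem:entrant} to market $2$, which then has $2\le n$ firms.
\end{proof}

\section{Effect on Total Profit and Welfare}\label{sec:aggregate}

In this section $(n,\alpha,\beta)$ is admissible.

\subsection{Total Profit}

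Summing over the firms in Theorem~\ref{thm:main} gives $\gamma^U(n,\alpha,\beta)\ge1-L>3/4$. The affine instances in~\cite[Section~5.1]{HvF} have total profit ratios that tend to $3/4$ as $n\to\infty$. So $3/4$ is again the best constant that does not depend on $n$.

\subsection{Social Welfare}

For $Y\in[\frac12,1]$ define
\begin{align*}
f(Y)&:=\frac14-\frac1n\Big(Y-\frac12\Big)^2-\int_Y^1(1-s)\Big(\frac Ys\Big)^\beta ds,\\
g(Y)&:=\frac{Y^2}{2-\alpha}+\int_Y^1s\Big(\frac Ys\Big)^\beta ds+Y^\beta,
\end{align*}
and let $\omega:=\max_{1/2\le Y\le1}f(Y)/g(Y)$. Note that $\omega\ge f(1)/g(1)>0$.

\begin{theorem}\label{thm:welfare}
For admissible parameters, $\gamma^S(n,\alpha,\beta)=1-\omega>4/5$.
\end{theorem}

For affine prices $g\equiv3/2$, and the maximum is attained at $Y=\frac{n+1}{n+2}$. This gives $\omega=\frac{n+1}{6(n+2)}$. For $(n,\alpha,\beta)=(2,-1,1)$, the choice $Y=1/2$ gives $\omega\ge\frac35(1-\log2)>0.184$. The constant $5/6$ of~\cite{HvF} thus does not extend to nonlinear prices. We verify the numerical bound first.

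\begin{lemma}\label{lem:fifth}
We have $\omega<1/5$.
\end{lemma}
\begin{proof}
Use $(Y/s)^\beta\ge Y/s$ for $s\ge Y$, and $\frac1{2-\alpha}\ge\frac12-\frac1{4n-2}\ge\frac12-\frac1{3n}$. This gives $g(Y)\ge2Y-\frac{Y^2}2-\frac{Y^2}{3n}$. With $d=1-Y\le\frac12$, the integral in $f$ is at least
\[
Y(-\log Y-d)=d^2\Big(\frac12-\sum_{k\ge3}\frac{d^{k-2}}{k(k-1)}\Big)\ge(2\log2-1)\,d^2\ge\frac38d^2,
\]
since the bracket is smallest at $d=\frac12$. Therefore
\[
f(Y)-\frac{g(Y)}5\le\Big[-\frac18+\frac{7Y}{20}-\frac{11Y^2}{40}\Big]+\frac1n\Big[\frac{Y^2}{15}-\Big(Y-\frac12\Big)^2\Big].
\]
The two brackets have maxima $-\frac3{220}$ and $\frac1{56}$. As $n\ge2$, the right side is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
The consumer surplus in market $m$ is
\[
V_m(Q)=\int_0^Q\big(p_m(s)-p_m(Q)\big)ds=\int_0^Qh_m(s)\,ds.
\]
The shock does not change this function. Welfare is consumer surplus plus total profit, so~\eqref{eq:before} and~\eqref{eq:after} give
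\[
S(x)=\sum_mW_m+\sum_ic_i^*(\lambda_i),\qquad S^\delta(y)\ge\sum_mW_m'+\sum_ic_i^*(\lambda_i),
\]
where
\[
W_m=V_m(X_m)+r_m(X_m)|x^m|^2,\qquad W_m'=V_m(Y_m)+r_m(Y_m)|y^m|^2+t^m\cdot x^m.
\]
Since $c_i^*\ge0$, it suffices to prove $W_m-W_m'\le\omega W_m$ for each market. We drop the index $m$. The claim is clear for $X=0$, so we normalize $X=1$.

Suppose first that $Y\ge1$. Then $V(Y)\ge V(1)$, and~\eqref{eq:permarket} and~\eqref{eq:Lbound} give $W-W'\le f(1)\,r(1)|x|^2$. By~\eqref{eq:elast}, $h(s)\ge r(1)s^{1-\alpha}$ for $s\le1$. As $|x|\le1$, this implies $W\ge g(1)\,r(1)|x|^2$, and the claim follows.

Now let $Y<1$. Substituting $t_j=p(Y)+\delta-r(Y)y_j-p(1)+r(1)x_j$ yields
\begin{equation}\label{eq:D}
W-W'=D(y)-\delta,\qquad\text{where }D(y):=r(Y)\,y\cdot(x-y)-\int_Y^1(1-s)r(s)\,ds.
\end{equation}
We show that $D(y)\le\omega W$ for every $y\in\R^n_{\ge0}$ with total $Y\le1$. Clearly $D(0)\le0$. If $0<Y<\frac12$, write $y=Ya$, so that $|a|\le1$. On $[Y,\frac12]$ we have $(1-s)r(s)\ge h(s)\ge h(Y)$. Hence
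\[
D(y)\le h(Y)\Big(a\cdot x-\frac{|a|^2}2\Big)-\int_{1/2}^1(1-s)r(s)\,ds\le\max\{0,D(a/2)\}.
\]
It remains to consider $Y\in[\frac12,1]$. Choose the unit of price so that $r(Y)=1$. By~\eqref{eq:elast},
\begin{equation}\label{eq:rbounds}
r(s)\ge(Y/s)^\alpha\quad\text{for }s\le Y,\qquad r(s)\ge(Y/s)^\beta\quad\text{for }s\ge Y.
\end{equation}
The Cauchy--Schwarz inequality gives
\[
y\cdot(x-y)=\frac{|x|^2}4-\Big|y-\frac x2\Big|^2\le\frac{|x|^2}4-\frac1n\Big(Y-\frac12\Big)^2.
\]
Thus $D(y)\le f(Y)-\frac14(1-|x|^2)$ and $W\ge g(Y)-Y^\beta(1-|x|^2)$. By Lemma~\ref{lem:fifth},
\[
D(y)-\omega W\le f(Y)-\omega g(Y)-\Big(\frac14-\omega Y^\beta\Big)(1-|x|^2)\le0.
\]
This proves $\gamma^S\ge1-\omega$. The next proposition gives the reverse inequality.
\end{proof}

\begin{proposition}
There are games in $\G(n,\alpha,\beta)$ with $n$ firms and two markets, and positive shocks, whose welfare ratio is arbitrarily close to $1-\omega$.
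\end{proposition}
\begin{proof}
Let $Y$ maximize $f/g$ and put $b=(Y-\frac12)/n$. We first show that
\begin{equation}\label{eq:b}
b\le Y(1-Y).
\end{equation}
For $Y\le\frac34$ this follows from $b\le\frac18$. Let $Y>\frac34$. The function $f-\omega g$ attains its maximum at $Y$, so $f'(Y)\ge\omega g'(Y)$. We have $f'(Y)\le1-Y-2b$ and
\[
g'(Y)=\frac{\alpha Y}{2-\alpha}+\frac{\beta}{2-\beta}\big((3-\beta)Y^{\beta-1}-Y\big)\ge-\frac Y{2n-1}.
\]
Since $\frac{\omega Y}{2n-1}\le\frac Y{6n}\le\frac b2$, we get $b\le\frac23(1-Y)$, which implies~\eqref{eq:b}.

Take a price function with $r(Y)=1$ whose curvature is continuous, lies in $[\alpha,\beta]$, equals $\alpha$ on $(0,Y-\eps]$ and equals $\beta$ on $[Y,\infty)$. Choose its additive constant so that $\nu_a:=p(1)-r(1)>0$. For $j\ne a$ put $\nu_j=p(Y)-b$. By~\eqref{eq:b}, $p(Y)-p(1)\ge Y(1-Y)\ge b$. So $\nu_j\ge p(1)$, and $q(\nu)=x:=\one_a$.

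Let $y=\frac12\one_a+b\one$, which has total $Y$, and let $t=p(Y)-y_a-\nu_a$. Then $t\ge0$, because $y_a\le Y\le Y^\beta=r(1)$. Also $\pi(y)=\nu+t\one_a$, so $q(\nu+t\one_a)=y$.

Apply the construction of Section~\ref{sec:lower}. Welfare before the shock is $V(1)+r(1)$. It tends to $g(Y)$ as $\eps\to0$, because the bounds~\eqref{eq:rbounds} become equalities. By~\eqref{eq:gadget}, welfare after the shock is $V(Y)+|y|^2+t+O(\eps)$. The calculation in~\eqref{eq:D}, with no shock in this market, shows that the loss is $D(y)+O(\eps)=f(Y)+O(\eps)$.
\end{proof}

\section{Conclusions}

The $25\%$ bound of Harks and von Falkenhausen needs neither affine prices nor costs of total output. It rests on two conditions: curvature between $-1/(n-1)$ and $1$, and substitutability of markets in supply. Under these conditions a positive shock lowers no equilibrium marginal revenue, and the worst case for profit and welfare can be computed one market at a time. If either condition fails, some price can fall, and a small firm can lose its whole profit.

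We leave three questions open.
\begin{itemize}[noitemsep,label=-]
\item What is the exact value of $\gamma^U$ for a fixed number of firms?
\item The eliminated firms in our examples are small. Which bounds on total profit and welfare hold for inadmissible curvature?
\item How do the constants improve if the size of the shock is bounded, as also asked in~\cite{HvF}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABHMS} M.~Abolhassani, M.~H. Bateni, M.~T. Hajiaghayi, H.~Mahini, and A.~Sawant. Network Cournot competition. In \emph{Proc. 10th Conf. on Web and Internet Economics}, pages 15--29, 2014.

\bibitem{AR} S.~P. Anderson and R.~Renault. Efficiency and surplus bounds in Cournot competition. \emph{J. Econom. Theory}, 113(2):253--264, 2003.

\bibitem{AM} L.~M. Ausubel and P.~R. Milgrom. Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics}, 1(1), 2002.

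\bibitem{BEI} K.~Bimpikis, S.~Ehsani, and R.~\.{I}lk{\i}l{\i}\c{c}. Cournot competition in networked markets. \emph{Management Sci.}, 65(6):2467--2481, 2019.

\bibitem{BGK} J.~Bulow, J.~Geanakoplos, and P.~Klemperer. Multimarket oligopoly: Strategic substitutes and complements. \emph{J. Polit. Econ.}, 93(3):488--511, 1985.

\bibitem{BP} J.~Bulow and P.~Pfleiderer. A note on the effect of cost changes on prices. \emph{J. Polit. Econ.}, 91(1):182--185, 1983.

\bibitem{FL} P.~F\'evrier and L.~Linnemer. Idiosyncratic shocks in an asymmetric Cournot oligopoly. \emph{Int. J. Ind. Organ.}, 22(6):835--848, 2004.

\bibitem{FGHPZ} S.~Fujishige, M.~X. Goemans, T.~Harks, B.~Peis, and R.~Zenklusen. Matroids are immune to Braess paradox. arXiv:1504.07545, 2015.

\bibitem{GSV} A.~Galichon, L.~Samuelson, and L.~Vernet. Monotone comparative statics for equilibrium problems. arXiv:2207.06731, 2022.

\bibitem{HM} M.~Hajiaghayi and M.~Mahdavi. Sharp complexity thresholds for network Cournot competition. arXiv:2611.24931, 2026.

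\bibitem{HvF} T.~Harks and P.~von Falkenhausen. Robust quantitative comparative statics for a multimarket paradox. arXiv:1307.5617, 2013.

\bibitem{Kimmel} S.~Kimmel. Effects of cost changes on oligopolists' profits. \emph{J. Ind. Econ.}, 40(4):441--449, 1992.

\bibitem{Rosen} J.~B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica}, 33(3):520--534, 1965.

\bibitem{Seade} J.~Seade. Profitable cost increases and the shifting of taxation: Equilibrium responses of markets in oligopoly. Warwick Economic Research Papers, University of Warwick, 1985.

\bibitem{TX} J.~N. Tsitsiklis and Y.~Xu. Efficiency loss in a Cournot oligopoly with convex market demand. arXiv:1203.6675, 2012.

\end{thebibliography}

\end{document}
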